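\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Three-Letter FPT Algorithm for the Flip Distance Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Parameterized Flip Distance} problem asks whether a shortest sequence of flips between two triangulations of a set of $n$ points in the plane has length $k$. Feng, Li, Meng and Wang solved it in time $O^{*}(k\cdot 32^{k})$, and Aichholzer, Dorfer and Kobbe recently obtained $O^{*}(16^{k})$ with a simpler proof. We simplify the proof further by following triangles rather than edges. A sequence of $k$ flips removes $2k$ triangles, each through one of its three sides. One short lemma shows that these $2k$ ternary choices are all that has to be guessed. The result is a deterministic algorithm running in time $O(n+k^{2}\cdot 9^{k})$ and space $O(n+k)$.
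\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\mathcal P$ be a set of $n$ points in the plane. A \emph{triangulation} of $\mathcal P$ divides the convex hull of $\mathcal P$ into triangles that meet side to side and whose vertices are exactly the points of $\mathcal P$. When two adjacent triangles form a convex quadrilateral, a \emph{flip} exchanges their common side for the other diagonal. The least number of flips leading from one triangulation to another is their \emph{flip distance}.

This distance is always $O(n^{2})$ \cite{Lawson}, and it can be quadratic \cite{Hurtado}. Computing it is NP-hard \cite{Lubiw} and APX-hard \cite{Pilz}. It remains NP-hard for simple polygons \cite{AMP} and, as Dorfer \cite{Dorfer} has now shown, for convex polygons.

\textsc{Parameterized Flip Distance} takes the distance $k$ as the parameter. For convex polygons, Cleary and St.~John \cite{Cleary} proved it fixed-parameter tractable, and Li and Xia \cite{LiXia} reached time $O^{*}(3.82^{k})$. For arbitrary point sets, Kanj, Sedgwick and Xia \cite{KSX} gave an $O(n+k\cdot c^{k})$-time algorithm with $c\leq 2\cdot 14^{11}$. Feng, Li, Meng and Wang \cite{Feng} lowered the bound to $O^{*}(k\cdot 32^{k})$. Both algorithms also handle polygonal regions with holes and interior points. The work closest to ours is that of Aichholzer, Dorfer and Kobbe \cite{ADK}, who obtained $O^{*}(16^{k})$ for point sets in general position, with the simplest earlier proof that we know.

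In this paper we give a simpler, self-contained proof of the theorem of Feng et al., with the better bound $O(n+k^{2}\cdot 9^{k})$. Imagine that each triangle carries an arrow pointing to the side whose flip will remove it. If we start at a triangle that has to go and follow the arrows, we arrive at two triangles pointing at each other, and their common side may be flipped at once. We guess an arrow when we first need it and keep it until its triangle is removed. Since a flip removes two triangles, there are $2k$ guesses and $3^{2k}$ cases. The proof needs no general position assumption and covers polygonal regions as well.

\section{Preliminaries}\label{sec:prelim}
We regard a triangulation as a set of triangles. Every edge that is not on the boundary is a side of exactly two of them. If the two triangles at an edge $e$ form a strictly convex quadrilateral, the flip of $e$ \emph{removes} them and \emph{creates} the two triangles at the other diagonal. The same flip can be performed in every triangulation that contains the two removed triangles. Everything below holds unchanged if the convex hull is replaced by a polygonal region, possibly with holes and interior points.

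\begin{quote}
\textsc{Parameterized Flip Distance}\\
\textbf{Input:} Triangulations $T_{start}$ and $T_{end}$ of $\mathcal P$, and an integer $k\geq 0$.\\
\textbf{Question:} Is their flip distance exactly $k$?
\end{quote}

A sequence of flips $F=\langle f_{1},\dots,f_{r}\rangle$ is \emph{valid} for a triangulation $T$ if it transforms $T$ into $T_{end}$. We write $|F|=r$. The triangles in $T\setminus T_{end}$ are called \emph{necessary}, since every valid sequence removes them. As $T$ and $T_{end}$ tile the same region, $T$ has a necessary triangle unless $T=T_{end}$.

The points are numbered from $1$ to $n$, and a triangle is given by the sorted triple of its vertices. We order the triangles lexicographically, and number the sides of each triangle $1,2,3$ in lexicographic order. An \emph{FPT algorithm} is one running in time $g(k)\cdot n^{O(1)}$ for a computable function $g$. The notation $O^{*}$ hides factors polynomial in the input size.

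\section{The Simpler Algorithm for \textsc{Parameterized Flip Distance}}\label{sec:alg}
We first say where the arrows should point.

\begin{definition}\label{def:exit}
Let $F=\langle f_{1},\dots,f_{r}\rangle$ be valid for $T$, and let $t\in T$ be a triangle that $F$ removes. Let $\tau(t)$ be the least $j$ such that $f_{j}$ removes $t$. The side of $t$ flipped by $f_{\tau(t)}$ is the \emph{exit} of $t$. The other triangle of $T$ with this side is denoted by $\mathrm{next}(t)$.
\end{definition}

The triangle $\mathrm{next}(t)$ exists because boundary edges are never flipped. It is taken in $T$, so it need not be the triangle that is eventually removed together with $t$.

\begin{lemma}\label{lem:cycle}
Let $F$ be valid for $T$.\\
(1) If $F$ removes $t\in T$, then $F$ removes $\mathrm{next}(t)$, and $\tau(\mathrm{next}(t))\leq\tau(t)$.\\
(2) Every cycle of the map $\mathrm{next}$ consists of two triangles whose common side can be flipped in $T$. The resulting triangulation has a valid sequence $F'$ of length $|F|-1$ under which all other triangles of $T$ keep their exits.
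\end{lemma}
\begin{proof}
(1) Immediately after $f_{\tau(t)}$ the exit of $t$ is absent. Hence so is $\mathrm{next}(t)$, which has it as a side.

(2) By (1), $\tau$ has a constant value $j$ on the cycle. A flip removes only two triangles and $\mathrm{next}(t)\neq t$, so the cycle consists of the two triangles removed by $f_{j}$. They belong to $T$, so $f_{j}$ can be performed in $T$. The flips $f_{1},\dots,f_{j-1}$ remove neither of them, so they take place outside the quadrilateral of $f_{j}$ and commute with $f_{j}$. We may therefore move $f_{j}$ to the front of $F$, and let $F'$ be the rest. Since $f_{j}$ removes no other triangle, the first flip that removes any other triangle of $T$ is the same in $F'$ as in $F$.
\end{proof}

This lemma is the only structural fact we use. In comparison, Feng et al.\ \cite{Feng} rely on two lemmas of \cite{KSX} about a dependency graph on the flips. They build an auxiliary forest to bound the length of a backtracking walk, and enumerate the sizes of its trees. Aichholzer et al.\ \cite{ADK} avoid the dependency graph. They pass colors from old edges to new ones, trace adjacencies between colors back to the initial triangulation, and deduce a reordering lemma. Their search then keeps a stack of colors ordered by the time of their first flip, and they count the interleavings of pushes and flips. The difficulty with edges is that the neighbors of an edge can change many times before it is flipped. A triangle keeps its three sides for as long as it exists, so a single guess serves for its whole life. We thus need no colors or auxiliary graphs, no stack or order on the pending guesses, and no linear bound on the number of moves.

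Several of our ideas have earlier sources. Commuting independent flips, and walking from a place that must change to a flip that can go first, are due to \cite{KSX}. Lemma~\ref{lem:cycle} is a counterpart for triangles of \cite[Lemma~2.2]{ADK}. Labeling each piece of a structure by its role in the operation that destroys it is the encoding method of Sleator, Tarjan and Thurston \cite{STT}. Their codes cover the entire initial structure and have length $O(n+k)$, whereas we draw labels only on demand. Following arrows and erasing the cycles they form is reminiscent of Wilson's cycle popping \cite{Wilson}. No result of these papers is assumed here.

\subsection{Nondeterministic construction process}\label{sec:process}
The process \textbf{FOLLOW} in Fig.~\ref{fig:follow} reads its guesses from a word $w$ over $\{1,2,3\}$. Each \emph{round} of its loop walks through the current triangulation and performs one flip. Arrows persist from round to round, and following an existing arrow uses no letter.

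\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.88\textwidth}\small
\textbf{FOLLOW}$(T_{start},T_{end},w)$
\begin{enumerate}
\item[1.] Set $T=T_{start}$. No triangle has an arrow.
\item[2.] \textbf{While} $T\neq T_{end}$ \textbf{do}
  \begin{enumerate}
  \item[2.1] Start at the first necessary triangle of $T$.
  \item[2.2] \textbf{Repeat} until some triangle is reached for the second time in this round:\\
  \hspace*{4mm} if the current triangle has no arrow, read the next letter $a$ of $w$\\
  \hspace*{8mm} and give the triangle an arrow pointing to its side number $a$;\\
  \hspace*{4mm} follow the arrow into the adjacent triangle.
  \item[2.3] Check that the cycle just closed has two triangles, and flip their common side.\\
  Their two arrows vanish with them, and the two new triangles have none.
  \end{enumerate}
\item[3.] \textbf{Return} the number of flips performed.
\end{enumerate}
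The run \emph{fails} if a step cannot be carried out: $w$ is exhausted, an arrow points to the boundary, the cycle is longer than two, or the flip is not allowed.
\end{minipage}}
\caption{The construction process \textbf{FOLLOW}.}\label{fig:follow}
\end{figure}

For example, take a convex pentagon $12345$ with $T_{start}=\{123,134,145\}$ and $T_{end}=\{125,235,345\}$. With the right guesses, the first round walks $123\to134\to145\to134$ and flips the edge $14$, creating $135$ and $345$. The second round reuses the arrow of $123$, walks $123\to135\to123$ and flips the edge $13$. The two flips take four letters.

\subsection{The sequence of guesses}\label{sec:guesses}

\begin{theorem}\label{thm:word}
Let $d$ be the flip distance between $T_{start}$ and $T_{end}$. There is a word $w\in\{1,2,3\}^{2d}$ on which \textbf{FOLLOW} returns $d$.
\end{theorem}
\begin{proof}
We choose the letters as they are read, and maintain the following invariant.
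\begin{quote}
After $i$ flips, $T$ has a shortest valid sequence $F$, of length $d-i$, such that every arrow lies on a triangle removed by $F$ and points to its exit.
\end{quote}
This holds initially, as there are no arrows. Each round starts at a necessary triangle, which $F$ removes. Whenever a letter is read, let it name the exit of the current triangle. The walk then follows the map $\mathrm{next}$, and by Lemma~\ref{lem:cycle}(1) every triangle it reaches has an exit. As $T$ is finite, the walk closes a cycle. By Lemma~\ref{lem:cycle}(2), Step~2.3 succeeds and the invariant holds with $F'$, which is shortest because $F$ is.

The loop therefore ends after $d$ flips, when $F$ is empty. By the invariant, no arrow is left. Every letter drew one arrow and every flip erased two, so exactly $2d$ letters were read.
\end{proof}

\subsection{The deterministic algorithm}\label{sec:det}
The algorithm \textbf{ALLWORDS} runs \textbf{FOLLOW} on each of the $9^{k}$ words in $\{1,2,3\}^{2k}$. It answers YES if some run succeeds and the least value returned is $k$. Otherwise it answers NO.

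\begin{theorem}\label{thm:main}
\textbf{ALLWORDS} solves \textsc{Parameterized Flip Distance}, and can be implemented in time $O(n+k^{2}\cdot 9^{k})$ and space $O(n+k)$. In particular, the problem is solvable in time $O^{*}(k\cdot 32^{k})$.
\end{theorem}
\begin{proof}
Let $d$ be the flip distance. A successful run transforms $T_{start}$ into $T_{end}$, so it returns at least $d$. Hence the answer is NO if $d>k$. If $d\leq k$, the word of Theorem~\ref{thm:word}, padded to length $2k$, shows that the least value returned is $d$. This proves correctness.

A run draws at most $2k$ arrows. It therefore makes at most $k$ flips, and each of its at most $k+1$ walks has $O(k)$ steps. This already gives time $9^{k}(n+k)^{O(1)}$.

For the precise bound, store $T$ with pointers between adjacent triangles, so that a step or a flip takes constant time. Also keep a list $D$ of the triangles that lie in exactly one of $T$ and $T_{end}$, with pointers to those in $T$. Both structures are built once, in time $O(n)$, by radix sorting edges and triangles. A flip changes membership in $D$ for exactly the four triangles that it removes or creates. We may thus answer NO at the outset if $|D|>4k$, and otherwise $|D|\leq 8k$ throughout. Testing $T=T_{end}$, finding the first necessary triangle and updating $D$ then take time $O(k)$ per round. After each run we undo its flips and erase its arrows. Each word costs $O(k^{2})$ time and $O(k)$ additional space.
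\end{proof}

\begin{remark}
Feng et al.\ reach their bound through an intermediate statement \cite[Theorem~1]{Feng}. We did not need it, but it too follows from Lemma~\ref{lem:cycle}. It concerns a walk on edges which, whenever it is empty, is started at an edge absent from $T_{end}$. An \emph{action} either extends the walk by an edge sharing a triangle with its last edge, or flips the last edge and drops it from the walk. The statement is that, for a shortest valid sequence $F$, at most $2|F|$ actions perform the flips of $F$ in a topological order of its dependency graph. In that graph, an arc $f_{i}\to f_{j}$ requires that $i<j$ and that the edge created by $f_{i}$ be a side of a triangle removed by $f_{j}$.

To prove it, take exits with respect to the flips of $F$ not yet performed, and let $e$ be the last edge of the walk. If $e$ is the exit of both its triangles, flip it as in Lemma~\ref{lem:cycle}(2). Otherwise one of them has a different exit, which is flipped before $e$ is, and we extend the walk by that exit. As on the stack of \cite{ADK}, the edges of the walk all remain to be flipped, and the times of their first flips strictly decrease. So they are distinct, and each extension is matched by its own later flip, which gives at most $2|F|$ actions. When $f_{j}$ is moved to the front, its two triangles are present throughout the remaining flips that precede it. None of those flips can create a side of these triangles, so the order is topological.
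\end{remark}

\section{Conclusion}
We have solved \textsc{Parameterized Flip Distance} in time $O(n+k^{2}\cdot 9^{k})$, for point sets and for polygonal regions, by guessing one side of each removed triangle. The algorithm also finds a shortest flip sequence whenever the distance is at most $k$. Many words lead to failing runs, and we have made no attempt to lower the base $9$ by excluding them. It would be interesting to know whether the base $3.82$ known for convex polygons \cite{LiXia} can be reached in general. The existence of a polynomial kernel, asked about in \cite{KSX,Feng,ADK}, remains open.

\end{document}
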